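\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\ltwo{{L^2(\mathbb{R})}}
\def\N{{\mathbb{N}}}
\def\R{{\mathbb{R}}}
\def\d{\,\mathrm{d}}
\newcommand{\scal}[1]{{\langle{#1}\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Time-frequency concentration without compactness]
{Time-frequency concentration of generating systems without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the following uncertainty principle of Jaming and Powell:
if a unit-norm system $\{e_n\}_{n=1}^{\infty}\subset\ltwo$ has an upper $\ell^s$ and a
lower $\ell^r$ coefficient bound, and if $qr>2$, then the generalized means and dispersions
$\mu_p(e_n)$, $\Delta_p(e_n)$, $\Delta_q(\widehat{e_n})$ cannot all be bounded.
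The compactness and combinatorial arguments of the original proof are replaced by one
integration of the upper coefficient bound. It is also shown that the condition $qr>2$
is sharp, and the companion construction of a uniformly localized exact system is simplified.
\end{abstract}

\keywords{Exact system, frame, Schauder basis, time-frequency concentration,
uncertainty principle.}


\maketitle

\section{Introduction}\label{intro:sec}

Uncertainty principles limit the joint concentration of a function $f$ and of its Fourier
transform $\widehat f(\xi)=\int f(t)e^{-2\pi it\xi}\d t$. When $\|f\|_2=1$, let $\mu(f)$ and
$\Delta(f)$ denote the mean and the standard deviation, or \emph{dispersion}, of the
probability density $|f|^2$. The best known example is then Heisenberg's inequality
$$
\Delta(f)\Delta(\widehat f)\geq\frac{1}{4\pi}.
$$
Many others are described in \cite{FS}.

Stronger restrictions appear when a whole system of functions is required to generate
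$\ltwo$. For Gabor bases this is the content of the Balian-Low theorem, see \cite{BHW}.
For bases with no such structure, H.S. Shapiro \cite{Sh} asked which sequences of means and
dispersions can occur, and Powell \cite{Po} found the following obstruction:
\begin{equation}\label{powell}
\begin{array}{l}
\hbox{\sl No orthonormal basis $\{e_n\}_{n=1}^{\infty}$ for $\ltwo$ has}\\
\hbox{\sl $\mu(e_n)$, $\Delta(e_n)$ and $\Delta(\widehat{e_n})$ all bounded.}
\end{array}
\end{equation}
Related inequalities for orthonormal sequences appear in \cite{JP1,Ma,BJO,ACM}.
Jaming and Powell \cite{JP2} extended (\ref{powell}) to power weight dispersions and to all
systems with suitable $\ell^s$ and $\ell^r$ coefficient bounds, a class that contains
frames and Schauder bases. For frames with bounded moments of order greater than two in
both variables, the conclusion also follows from a density theorem of Gr\"ochenig and
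Malinnikova \cite{GM}.

To our knowledge, the only proof of the general theorem is the one in \cite{JP2}. It combines
the Kolmogorov-Riesz-Tamarkin compactness criterion and its Fourier transform version with a
combinatorial selection lemma and a covering argument, in order to show that the frequency
means grow linearly. It then applies an estimate for the inner product of two localized
functions. The purpose of this note is to give a proof that needs none of these steps.

\subsection*{Overview and main results}
Section \ref{background:sec} fixes notation. Section \ref{trunc:sec} contains our one lemma,
which comes from testing the upper coefficient bound on truncated exponentials and
integrating over their frequency.

In Section \ref{main:sec} we prove the theorem of Jaming and Powell,
Theorem \ref{mainthm}, with its original hypotheses. The proof looks at the single series
$$
\sum_{n=1}^{\infty}\Big(\int_0^1|\widehat{e_n}(\xi)|^2\d\xi\Big)^{r/2}.
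$$
For a localized system the lemma makes this series converge, and the lower coefficient bound
then fails by dominated convergence. Apart from the lemma, only Plancherel's theorem and the
inequalities of Chebyshev, H\"older and Bessel are used. We also show, in
Proposition \ref{sharp}, that the theorem fails whenever $qr\leq2$.
Section \ref{exact:sec} gives a short proof of the second result of \cite{JP2}, on exact systems.

The idea of bounding a sum of squared coefficients pointwise by Bessel's inequality and then
integrating is well known. It underlies the trace estimate in Malinnikova's localization
inequality \cite[Theorem 2]{Ma} and the approach of Nitzan and Olevskii \cite{NO} to Landau's
density theorems, and Alvarez, Camper and Mitkovski \cite{ACM} use it with a weight for
orthonormal and Bessel families. Lemma \ref{key} is an $\ell^s$ version, in which the weight
will be chosen to produce the series above directly. Testing the lower bound on translates
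of a fixed function is taken from \cite{JP2}, and band-limited test functions are used in a
similar way in \cite{GM}.

\section{Background}\label{background:sec}

\subsection{Coefficient bounds}
Let $r,s>0$. A system $\{e_n\}_{n=1}^{\infty}\subset\ltwo$ has an \emph{upper $\ell^s$ bound}
if, for some $B>0$,
\begin{equation}\label{upper}
\forall f\in\ltwo,\ \ \ B\Big(\sum_{n=1}^{\infty}|\scal{f,e_n}|^s\Big)^{1/s}\leq\|f\|_2,
\end{equation}
and it has a \emph{lower $\ell^r$ bound} if, for some $C>0$,
\begin{equation}\label{lower}
\forall f\in\ltwo,\ \ \ \|f\|_2\leq C\Big(\sum_{n=1}^{\infty}|\scal{f,e_n}|^r\Big)^{1/r}.
\end{equation}
The $\ell^s$ norm of a sequence does not increase with $s$, so (\ref{upper}) remains true
when $s$ is made larger.

A \emph{frame} is a system for which both bounds hold with $r=s=2$. Every unit-norm Schauder
basis for $\ltwo$ satisfies both bounds for some $1<r\leq2\leq s<\infty$. This is the theorem
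of Gurari\u{\i} and Gurari\u{\i} \cite{GG}, applied to the biorthogonal basis, and we use it
only in Corollary \ref{cor-schauder}. A system is \emph{exact} if it is complete and none of
its elements lies in the closed span of the others.

\subsection{Power weight means and dispersions}
For $p>1$, $h\in\ltwo$ and $a\in\R$, write
$$
M_p(h,a)=\int|t-a|^p|h(t)|^2\d t.
$$
Suppose that $\|h\|_2=1$ and $M_p(h,0)<\infty$. The function $a\mapsto M_p(h,a)$ is finite and
strictly convex, and it tends to infinity with $|a|$ because
\begin{equation}\label{coercive}
|a|^p\leq2^{p-1}\big(M_p(h,0)+M_p(h,a)\big).
\end{equation}
It therefore has a unique minimizer, the \emph{$p$-mean} $\mu_p(h)$. The \emph{$p$-dispersion}
is $\Delta_p(h)=M_p(h,\mu_p(h))^{1/2}$, and we set $\Delta_p(h)=\infty$ if $M_p(h,0)=\infty$.
The case $p=2$ gives $\mu$ and $\Delta$.

The proof of Theorem \ref{mainthm} uses these quantities only through Chebyshev's inequality:
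if a measurable set $E$ lies at distance at least $x>0$ from $\mu_p(h)$, then
\begin{equation}\label{cheb}
\|h\|_{L^2(E)}\leq\Delta_p(h)\,x^{-p/2}.
\end{equation}

\section{Truncation and time-frequency concentration}\label{trunc:sec}

The next lemma says that functions concentrated on a common time interval cannot have their
frequency intervals pile up.

\begin{lemma}\label{key}
Suppose that $\{e_n\}_{n=1}^{\infty}\subset\ltwo$ with $\|e_n\|_2=1$ satisfies (\ref{upper})
with $s\geq2$. Let $I,J_1,J_2,\dots$ be intervals of the same finite length $L>0$ such that
$$
\forall n\in\N,\ \ \ \|e_n\|_{L^2(\R\setminus I)}\leq1/4\ \ \hbox{ and }\ \
\|\widehat{e_n}\|_{L^2(\R\setminus J_n)}\leq1/4.
$$
If $w\geq0$ is integrable on $\R$, then $\sum_{n=1}^{\infty}\inf_{J_n}w<\infty$.
\end{lemma}

\begin{proof}
Let $F_n(\xi)=\int_Ie_n(t)e^{-2\pi it\xi}\d t$ be the Fourier transform of $\chi_Ie_n$.
Taking $f(t)=\chi_I(t)e^{2\pi it\xi}$ in (\ref{upper}) gives
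$$
\forall\xi\in\R,\ \ \ \sum_{n=1}^{\infty}|F_n(\xi)|^s\leq B^{-s}L^{s/2}.
$$
By Plancherel's theorem $\|F_n-\widehat{e_n}\|_2\leq1/4$, and by hypothesis
$\|\widehat{e_n}\|_{L^2(J_n)}\geq3/4$. Hence $\|F_n\|_{L^2(J_n)}\geq1/2$, and H\"older's
inequality gives $\int_{J_n}|F_n|^s\geq c$, where $c=2^{-s}L^{1-s/2}$. Therefore
$$
c\sum_{n=1}^{\infty}\inf_{J_n}w\leq\sum_{n=1}^{\infty}\int_\R|F_n(\xi)|^sw(\xi)\d\xi
\leq B^{-s}L^{s/2}\int_\R w(\xi)\d\xi<\infty.\qedhere
$$
\end{proof}

\section{Bounded time means and bounded dispersions}\label{main:sec}

We can now prove \cite[Theorem 4.2]{JP2}.

\begin{theorem}[Jaming-Powell]\label{mainthm}
Let $A,B,C>0$, $p,q>1$ and $r,s>0$, with $qr>2$. No system
$\{e_n\}_{n=1}^{\infty}\subset\ltwo$ with $\|e_n\|_2=1$ satisfies (\ref{upper}), (\ref{lower}) and
\begin{equation}\label{three}
\forall n\in\N,\ \ \ |\mu_p(e_n)|\leq A,\ \ \Delta_p(e_n)\leq A,\ \ \Delta_q(\widehat{e_n})\leq A.
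\end{equation}
\end{theorem}

\begin{proof}
Suppose that such a system exists. We may assume that $s\geq2$. Put
$$
a_n=\|\widehat{e_n}\|_{L^2([0,1])}\ \ \ \hbox{ and }\ \ \ b_n=\mu_q(\widehat{e_n}).
$$

\noindent{\em Step I.} We show that $\sum_na_n^r<\infty$.
Fix $R>A$ so large that $A(R-A)^{-p/2}\leq1/4$ and $AR^{-q/2}\leq1/4$. By (\ref{cheb}) and
(\ref{three}), Lemma \ref{key} applies with $I=[-R,R]$ and $J_n=[b_n-R,b_n+R]$.

If $\xi\in J_n$, then the distance from $b_n$ to $[0,1]$ is at least $|\xi|-R-1$.
So (\ref{cheb}) and the trivial bound $a_n\leq1$ give
$$
\forall\xi\in J_n,\ \ \ a_n^r\leq w(\xi):=
\begin{cases}
1&\hbox{if }|\xi|\leq R+2,\\
A^r(|\xi|-R-1)^{-qr/2}&\hbox{if }|\xi|>R+2.
\end{cases}
$$
Since $qr>2$, the function $w$ is integrable. Thus $\sum_na_n^r\leq\sum_n\inf_{J_n}w<\infty$.

\medskip

\noindent{\em Step II.} Define an orthonormal sequence $\{g_k\}_{k=1}^{\infty}$ by
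$\widehat{g_k}(\xi)=\chi_{[0,1]}(\xi)e^{-2\pi ik\xi}$. For each $n$ we have
$|\scal{g_k,e_n}|=|\scal{\widehat{g_k},\widehat{e_n}}|\leq a_n$, and Bessel's inequality shows that
$\scal{g_k,e_n}\to0$ as $k\to\infty$. By (\ref{lower}), Step I and dominated convergence,
$$
1=\|g_k\|_2^r\leq C^r\sum_{n=1}^{\infty}|\scal{g_k,e_n}|^r\longrightarrow0
\ \ \ \hbox{ as }k\to\infty,
$$
which is impossible.
\end{proof}

The proof works equally well for any $p,q>0$ if the moments are taken about arbitrary centers,
the time centers being bounded. In fact the two hypotheses on the time side serve only to
provide one bounded interval $I$ with $\|e_n\|_{L^2(\R\setminus I)}\leq1/4$ for all $n$.

Since $r>1$ for Schauder bases and $r=2$ for frames, we recover the two corollaries in
\cite{JP2}. Each of them contains (\ref{powell}).

\begin{corollary}\label{cor-schauder}
If $p>1$ and $q\geq2$, then no unit-norm Schauder basis for $\ltwo$ satisfies (\ref{three}).
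\end{corollary}

\begin{corollary}\label{cor-frame}
If $p,q>1$, then no unit-norm frame for $\ltwo$ satisfies (\ref{three}).
\end{corollary}

The condition $qr>2$ entered only through the integrability of $w$. The following example
shows that it is necessary. It borrows from Bourgain \cite{Bo} the device of spreading one
function thinly over many well localized ones. Here and below $\{h_k\}_{k=0}^{\infty}$ denotes
the Hermite basis, an orthonormal basis for $\ltwo$ that consists of Schwartz functions and has
$h_0(t)=2^{1/4}e^{-\pi t^2}$.

\begin{proposition}\label{sharp}
Let $p,q>1$ and $r>0$, with $qr\leq2$. There is a unit-norm system that satisfies
(\ref{upper}) with $s=2$, (\ref{lower}) and (\ref{three}), for some $A,B,C>0$.
\end{proposition}

\begin{proof}
Fix a smooth unit-norm function $u$ supported in $[0,1]$. For $m\in\N$ let
$u_m(t)=e^{2\pi imt}u(t)$ and $\delta_m=\frac12m^{-q/2}$. Then $\sum\delta_m^2<\infty$ and
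$\sum\delta_m^r=\infty$. We can therefore choose, one after another, disjoint finite sets
$S_0,S_1,\dots\subset\N$ such that
$$
\sum_{m\in S_k}\delta_m^r\geq1\ \ \ \hbox{ and }\ \ \
\delta_m^2\big(M_p(h_k,0)+M_q(\widehat{h_k},0)\big)\leq1\ \hbox{ for }m\in S_k.
$$
Consider the functions
$$
v_m^{\pm}=u_m\pm\delta_mh_k,\ \ \ k\geq0,\ m\in S_k.
$$
Their norms lie in $[1/2,3/2]$, so normalizing them changes each of the estimates below only
by a bounded factor.

We have $M_p(v_m^{\pm},0)\leq2M_p(u,0)+2$ and
$$
M_q(\widehat{v_m^{\pm}},m)\leq2M_q(\widehat u,0)+2^q\delta_m^2\big(m^q+M_q(\widehat{h_k},0)\big)
\leq2M_q(\widehat u,0)+2^{q+1}.
$$
This bounds both dispersions, and (\ref{coercive}) then bounds the time means.

Let $f\in\ltwo$. The numbers $\scal{f,u_m}$ are Fourier coefficients of $f\overline u$ on
$[0,1]$, so the parallelogram law and Bessel's inequality give
$$
\sum_{m,\pm}|\scal{f,v_m^{\pm}}|^2\leq
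2\Big(\|u\|_{\infty}^2+\sum_{m=1}^{\infty}\delta_m^2\Big)\|f\|_2^2.
$$
Finally, $v_m^+-v_m^-=2\delta_mh_k$, so one of the two numbers $|\scal{f,v_m^{\pm}}|$ is at least
$\delta_m|\scal{f,h_k}|$. As $r<2$, it follows that
$$
\sum_{m,\pm}|\scal{f,v_m^{\pm}}|^r\geq\sum_{k=0}^{\infty}|\scal{f,h_k}|^r\sum_{m\in S_k}\delta_m^r
\geq\Big(\sum_{k=0}^{\infty}|\scal{f,h_k}|^2\Big)^{r/2}=\|f\|_2^r.\qedhere
$$
\end{proof}

\section{Uniformly localized exact systems}\label{exact:sec}

For exact systems even the frequency means can be kept bounded, \cite[Theorem 5.2]{JP2}.
We keep the perturbation used in \cite{JP2} and make two changes. The Hermite basis replaces an
exact Gabor system, and a comparison of three values of a convex function replaces the
continuity result \cite[Proposition 2.2]{JP2} for $p$-means.

\begin{theorem}[Jaming-Powell]\label{exact-thm}
Let $p,q>1$, $\epsilon>0$ and $g(t)=2^{1/4}e^{-\pi t^2}$. There is a unit-norm exact system
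$\{f_n\}_{n=1}^{\infty}$ in $\ltwo$ such that, for every $n\in\N$,
$$
|\mu_p(f_n)|<\epsilon,\ \ |\mu_q(\widehat{f_n})|<\epsilon,\ \
\Delta_p(f_n)<\Delta_p(g)+\epsilon,\ \ \Delta_q(\widehat{f_n})<\Delta_q(\widehat g)+\epsilon,
$$
and such that $\sup_n|f_n|$ and $\sup_n|\widehat{f_n}|$ belong to $\ltwo$.
\end{theorem}

\begin{proof}
Recall that $h_0=g$, and set
$$
f_n=\frac{h_0+\alpha_nh_n}{\sqrt{1+\alpha_n^2}},\ \ \ 0<\alpha_n<2^{-n}.
$$
The function $a\mapsto M_p(g,a)$ is even and strictly convex, so
$\Delta_p(g)^2=M_p(g,0)<M_p(g,\pm\epsilon)$. For fixed $n$ and $a$, expanding the square shows
that $M_p(f_n,a)\to M_p(g,a)$ as $\alpha_n\to0$. Hence, if $\alpha_n$ is small enough,
$$
M_p(f_n,0)<\min\big\{M_p(f_n,-\epsilon),\ M_p(f_n,\epsilon),\ (\Delta_p(g)+\epsilon)^2\big\}.
$$
A convex function that is smaller at $0$ than at $\pm\epsilon$ has its minimizer in
$(-\epsilon,\epsilon)$. Thus $|\mu_p(f_n)|<\epsilon$ and $\Delta_p(f_n)<\Delta_p(g)+\epsilon$.
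Since $\widehat g=g$, the same reasoning applies to $\widehat{f_n}$ with $q$ in place of $p$.
We fix $\alpha_n$ small enough for both.

Each $|f_n|$ is at most $\sum_{k\geq0}2^{-k}|h_k|\in\ltwo$, and likewise each $|\widehat{f_n}|$
is at most $\sum_{k\geq0}2^{-k}|\widehat{h_k}|\in\ltwo$. Because $f_n\to h_0$, the closed span of
the system contains $h_0$, and hence every $h_n$, so the system is complete. For $n\geq1$ the
function $h_n$ is orthogonal to all $f_m$ with $m\neq n$ but not to $f_n$, so $f_n$ is not in
the closed span of the others.
\end{proof}

\end{document}
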